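\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Quandle cycles and classifying maps of cyclic branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K12; 57M12; 55R35}
\keywords{shadow coloring, group homology, cyclic branched covering, classifying map}

\begin{abstract}
We give a short proof of Kabaya's theorem that the quandle cycle of a shadow colored knot diagram yields the group $3$-cycle of a cyclic branched covering.
The proof needs neither a triangulation of the covering nor a presentation of its fundamental group.
The coloring defines a classifying map through a partition of unity, and the cycle is read off from a linear computation at one crossing.
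\end{abstract}

\maketitle

\section{Introduction}
Quandle cocycle invariants \cite{CJKLS} are sums over the crossings of a colored knot diagram.
Dijkgraaf--Witten invariants are obtained by evaluating a group cocycle on the fundamental class of a $3$-manifold.
A chain map of Inoue and Kabaya \cite{IK}, which turns each colored crossing into four simplices, connects the two theories.

In \cite[Theorem 9.1]{Kab}, Kabaya applied this map to a diagram colored by a conjugacy class of a group $G$.
He proved that a sum of $l$ translates of the resulting chain is a cycle of $G$, and that it represents the fundamental class of the $l$-fold cyclic branched covering.
His proof lifts a handle decomposition of the knot exterior to find a presentation of the fundamental group of the covering.
It then stabilizes and dualizes the decomposition to obtain a triangulated ball, glues $l$ such balls, blows up the singular vertex, and compares the face pairings with the presentation.

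In this paper, we prove the theorem by writing down a map from the branched covering to $BG$.
The coloring rules say that region colors and arc colors are local trivializations of the relevant $G$-covering, so they can be combined by a partition of unity.
The resulting map goes into the $2$-skeleton except where four trivializations overlap.
This happens only near the crossings, where the map is piecewise linear and its local degrees give the Inoue--Kabaya formula.
No simplices have to be glued, and no singularity arises along the branch locus.
The cycle condition comes out of the same count, so we do not even use that the Inoue--Kabaya map is a chain map.

Building classifying maps from partitions of unity is classical \cite{Mil, Dol, Seg}, and so is cutting a branched covering into sheets along a cone on the knot.
The pattern of four tetrahedra at a crossing comes from \cite{Wee, IK, Kab}, and our identity (\ref{eq:key}) is a form of Kabaya's face pairing relation.
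Our contribution is to replace the global triangulation by a local degree count.

The other proofs of such a formula known to us, in \cite[\S 7.1]{Nos1} and \cite{Nos2}, adapt Kabaya's triangulation.
For dihedral quandles of odd prime order, Hatakenaka and Nosaka \cite{HN} compared the two invariants by means of $4$-fold branched coverings.
More recently, Inoue \cite{Ino} related a variant of the chain map to triangulations of Seifert surfaces, and Nosaka \cite{Nos3} realized the chain map on a suspended rack space.
We use none of these results.

Section \ref{sec:group} explains how to read a group cycle from a classifying map.
Section \ref{sec:cover} describes the sheets of the branched covering, and Section \ref{sec:color} turns colors into trivializations.
The theorem is stated and proved in Section \ref{sec:main}.

\section{Group homology}
\label{sec:group}
Let $G$ be a discrete group.
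Let $EG$ be the contractible $\Delta$-complex with one $n$-simplex for each $(g_0,\dots,g_n)\in G^{n+1}$, whose faces are obtained by deleting entries \cite[Example 1B.7]{Hat}.
As in \cite[\S\S 8--9]{Kab}, we use right translations: $g\in G$ acts by
\[
g\cdot(g_0,\dots,g_n)=(g_0g^{-1},\dots,g_ng^{-1}).
\]
The quotient is $BG$.
Its cellular chain complex is the unnormalized bar complex $C_*(G;\Z)$, in which $(g_0,\dots,g_n)$ stands for $[g_0g_1^{-1}|\cdots|g_{n-1}g_n^{-1}]$.

Let $M$ be a closed connected oriented $3$-manifold.
A homomorphism $\sigma:\pi_1(M)\to G$ determines a principal $G$-covering $P\to M$.
We write $\sigma_*[M]\in H_3(G;\Z)$ for the image of $[M]$ under a classifying map of $P$.
A cycle in this class is said to be \emph{represented by $M$ and $\sigma$}.
The following fact is standard.

\begin{lemma}
\label{lem:degree}
Let $F:P\to EG^{(3)}$ be a continuous equivariant map to the $3$-skeleton, and let $f:M\to BG^{(3)}$ be its quotient.
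Suppose that $f^{-1}(BG^{(3)}-BG^{(2)})$ has finitely many components, and that the $i$-th one is mapped homeomorphically onto an open $3$-cell $e_i$ with orientation sign $\epsilon_i$.
Then $\sum_i\epsilon_ie_i$ is a cycle represented by $M$ and $\sigma$.
\end{lemma}
\begin{proof}
Since $F$ identifies $P$ with $f^*EG$, the map $f$ classifies $P$.
The group $H_3(BG^{(3)})$ is the group of cellular $3$-cycles.
The coefficient of a cell $e$ in the cycle $f_*[M]$ is the degree of $M\to BG^{(3)}/(BG^{(3)}-e)\cong S^3$.
This is the sum of the local degrees $\epsilon_i$ with $e_i=e$.
\end{proof}

\section{Cyclic branched covering}
\label{sec:cover}
\subsection{Position of the knot}
\label{subsec:position}
We write $S^3=(S^2\times\R)\cup\{\pm\infty\}$, with the product orientation and height function $z$.
Let $K$ be an oriented knot or link with a diagram $D$ on $S^2$.
Each arc has a normal direction, pointing to its left.

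Thicken the projection of $K$ to an immersed band $\beta:K\times[-1,1]\to S^2$, whose second coordinate increases in the normal direction.
We choose the band so that it overlaps itself only in one square $[-1,1]^2$ at each crossing $c$.
The coordinates $u$ and $v$ of this square are the second coordinates of the lower and the upper band, respectively.
After a vertical isotopy, the two strands over the square are
\[
\{u=0,\ z=0\}\quad\text{(under)},\qquad \{v=0,\ z=1\}\quad\text{(over)}.
\]
If $\epsilon_c$ is the sign of the crossing, then $S^3$ is oriented there by $\epsilon_c\,dv\wedge du\wedge dz$.

Let $W$ consist of $K$, all points vertically below $K$, and $-\infty$.
Let $W'$ consist of $K$, all points vertically above $K$, and $+\infty$.
Put
\[
U=S^3-W,\qquad U'=S^3-W'.
\]
A point of $W-K$ other than $-\infty$ is \emph{regular} if exactly one point of $K$ is above it.
Near a regular point, $W$ is a surface with the normal direction of the arc above.
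The non-regular points of $W$ form a finite graph.

We also use an open tube around $K$, immersed in $S^3$ by a map $\nu$:
\[
N=\{(k,\xi,\zeta)\in K\times\R^2 : |\xi|+|\zeta|<1\},\qquad
\nu(k,\xi,\zeta)=(\beta(k,\xi),\,z(k)+\zeta).
\]
Over the square at $c$, its two branches are $|u|+|z|<1$ and $|v|+|z-1|<1$.
Hence $\nu$ is two-to-one over the open tetrahedra
\[
O_c=\{\,|u|<1-z,\ |v|<z\,\}
\]
and is injective elsewhere.

\subsection{Sheets}
Let $\pi=\pi_1(S^3-K,+\infty)$.
The set $U$ contracts vertically to the base point.
A loop which meets $W$ just once, crossing a regular point in the normal direction, is the Wirtinger generator of the arc above that point.

Let $\widehat{C}_l$ be the branched covering defined by the homomorphism $\pi\to\Z/l$ which sends these generators to $1$.
We give it the orientation lifted from $S^3$.
Suppose that $\rho:\pi\to G$ kills the $l$-th power of every meridian.
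Then the restriction of $\rho$ to the kernel of $\pi\to\Z/l$ descends to $\widehat{\rho}:\pi_1(\widehat{C}_l)\to G$.
Let $P\to\widehat{C}_l$ be the corresponding $G$-covering.

Over $S^3-K$, the manifold $P$ is the fiber product of the cyclic covering and the $G$-covering of $\rho$.
So the preimage of $U$ in $P$ consists of copies $U_{j,g}$ of $U$, with $j\in\Z/l$ and $g\in G$, which we call \emph{sheets}.
We have $g'\cdot U_{j,g}=U_{j,g'g}$.
Crossing $W$ in the normal direction, below an arc whose generator is sent to $y$ by $\rho$, changes the sheet by
\begin{equation}
\label{eq:sheets}
U_{j,g}\longrightarrow U_{j+1,\,gy}.
\end{equation}

\section{Shadow colorings}
\label{sec:color}
\subsection{The chain of a shadow coloring}
Fix $h\in G$ with $h^l=1$.
Its conjugacy class $X=\Conj(h)$ is a quandle under $x*y=y^{-1}xy$.
A \emph{shadow coloring} $\mathcal{S}$ assigns elements of $X$ to the arcs and regions of $D$, subject to the following rule.
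On passing an arc of color $y$ in its normal direction, the color $x$ of a region or of an under-strand becomes $x*y$.
Sending each Wirtinger generator to the color of its arc defines $\rho:\pi\to G$, and hence $\widehat{\rho}$ and $P$.
For $a\in X$, replacing every color $x$ by $x*a^j=a^{-j}xa^j$ gives a shadow coloring $\mathcal{S}*a^j$.

At a crossing $c$, let $r_c$ be the color of the quadrant $u,v<0$.
Let $x_c$ and $y_c$ be the colors of the under-arc and the over-arc bounding this quadrant.
The quandle cycle of $\mathcal{S}$ is the formal sum
\[
C(\mathcal{S})=\sum_c\epsilon_c\,r_c\otimes(x_c,y_c).
\]
For a fixed $q\in X$, the Inoue--Kabaya map is given by
\begin{equation}
\label{eq:IK}
\begin{split}
\varphi(r\otimes(x,y))={}&(q,r,x,y)-(q,r*x,x,y)\\
&-(q,r*y,x*y,y)+(q,(r*x)*y,x*y,y).
\end{split}
\end{equation}
Thus each of the four quadrants of a crossing gives one term of $\varphi(C(\mathcal{S}))$, namely
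\begin{equation}
\label{eq:quadrant}
\epsilon_c\,\mathrm{sgn}(uv)\,(q,\ \text{region color},\ \text{under-arc color},\ \text{over-arc color}).
\end{equation}

As in \cite[\S 9]{Kab}, we are given a map $s:X\to G$ such that
\begin{equation}
\label{eq:section}
s(x*y)=h^{-1}s(x)\,y\qquad(x,y\in X),
\end{equation}
and we put $\iota(x_0,\dots,x_3)=(s(x_0),\dots,s(x_3))\in C_3(G;\Z)$.
In Kabaya's notation, (\ref{eq:section}) says that $s$ is a section of $g\mapsto g^{-1}hg$ with $s(x*y)=s(x)\,\widetilde{*}\,s(y)$.
He obtains such a section by assuming that the centralizer of $h$ is abelian and that an obstruction class vanishes.
We need only (\ref{eq:section}).

\subsection{Colors as trivializations}
Let $V$ be $U'$ or $N$, and let $P_V$ be the pull-back of $P\to S^3$ under the inclusion or under $\nu$.
A point of $V$ which is not mapped into $W$ has a color $\chi\in X$.
For a point of $U'$, this is the color of the region to which it projects.
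For $(k,\xi,\zeta)\in N$, it is the color of the arc containing $k$.

\begin{lemma}
\label{lem:label}
The function equal to $h^js(\chi)g^{-1}$ over each sheet $U_{j,g}$ extends to a locally constant function $\lambda_V:P_V\to G$.
The action of $g'\in G$ multiplies $\lambda_V$ on the right by $g'^{-1}$.
\end{lemma}
\begin{proof}
We claim that $\chi$ changes to $\chi*y$ when a point of $V$ crosses $W$ in the normal direction, at a regular point below an arc of color $y$.
For $U'$ this is the rule for region colors.
For $N$, note that the upper branch at a crossing lies in $z>0$, so it never passes below the under-strand.
Hence $\nu^{-1}(W)$ consists of the strip $\{\xi=0,\ \zeta\le0\}$ and the cross-sections of $N$ at the under-crossing points.
On the strip we have $y=\chi$, and the claim is $\chi*\chi=\chi$.
On the cross-sections it is the rule for arc colors.

At the same time the sheet changes by (\ref{eq:sheets}), and (\ref{eq:section}) gives
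\begin{equation}
\label{eq:key}
h^{j+1}\,s(\chi*y)\,(gy)^{-1}=h^j\,s(\chi)\,g^{-1}.
\end{equation}
So the function extends, as a locally constant function, over the regular points.
The remaining points, including those over $K$, form a locally finite graph in the $3$-manifold $P_V$.
A graph does not locally separate a $3$-manifold, so the function extends over them too.
The last assertion holds over the sheets, and hence everywhere by continuity.
\end{proof}

\section{Quandle cycle and classifying map}
\label{sec:main}
\subsection{}
We keep the notation of Section \ref{sec:color}.
In particular, $h^l=1$ and $s$ satisfies (\ref{eq:section}).

\begin{theorem}[{Kabaya \cite[Theorem 9.1]{Kab}}]
\label{thm:main}
Let $\mathcal{S}$ be a shadow coloring of a diagram of $K$ by $\Conj(h)$, and let $a\in\Conj(h)$.
Then
\begin{equation}
\label{eq:cycle}
\sum_{j=0}^{l-1}\iota\varphi(C(\mathcal{S}*a^j))\in C_3(G;\Z)
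\end{equation}
is a cycle, and it is represented by $\widehat{C}_l$ and $\widehat{\rho}:\pi_1(\widehat{C}_l)\to G$.
\end{theorem}

In \cite{Kab}, $K$ is a knot and $a$ is the color of an arc. Neither restriction is needed here.

\begin{proof}
We construct a map $F:P\to EG^{(3)}$ and apply Lemma \ref{lem:degree}.
Besides $\lambda_{U'}$ and $\lambda_N$, we use the function
\[
\lambda_U=s(q)\,a^jg^{-1}\quad\text{on }U_{j,g}.
\]
It is well defined because $a^l=1$, and it has the same equivariance.

Next we choose weights.
On $N$, put $t=1-|\xi|-|\zeta|$.
The sets $W$ and $W'$ meet the closure $\overline{O}_c$ exactly in $\{v=0\}$ and $\{u=0\}$, respectively.
So there are continuous functions $t_0,t_1:S^3\to[0,\infty)$ with zero sets $W$ and $W'$, such that $t_0=|v|$ and $t_1=|u|$ on every $\overline{O}_c$.
(For $t_0$, take a non-negative Tietze extension from $W\cup\bigcup_c\overline{O}_c$ and add the distance to this set. Do likewise for $t_1$.)

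Let $\tilde w\in P$ lie over $w\in S^3$.
There are at most two points $n_1,n_2$ in $\nu^{-1}(w)$; if there are two, let $n_1$ be on the lower branch.
Define $F(\tilde w)$ to be the point of the simplex
\begin{equation}
\label{eq:simplex}
\bigl(\lambda_U(\tilde w),\ \lambda_{U'}(\tilde w),\ \lambda_N(n_1,\tilde w),\ \lambda_N(n_2,\tilde w)\bigr)
\end{equation}
whose barycentric coordinates are proportional to
\[
\bigl(t_0(w),\ t_1(w),\ t(n_1),\ t(n_2)\bigr).
\]
Undefined entries of (\ref{eq:simplex}) are omitted together with their weights.
At least one entry remains, because $W\cap W'$ consists of $K$ and the vertical segments between the strands at the crossings, and these lie in $\nu(N)$.
Each entry is locally constant, and its weight tends to $0$ where it ceases to be defined.
Near any point of $P$ the entries take only finitely many values, since the sheets form a locally finite family and only finitely many colors occur.
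Therefore $F$ is continuous.
It is equivariant because its entries are, so it induces $f:\widehat{C}_l\to BG^{(3)}$.

The point $F(\tilde w)$ lies in an open $3$-simplex if and only if all four entries are defined.
This means that $w$ lies in one of the four quadrants of some $O_c-\{uv=0\}$.
There the barycentric coordinates are
\[
(b_0,b_1,b_2,b_3)=(\,|v|,\ |u|,\ 1-z-|u|,\ z-|v|\,).
\]
This is an affine homeomorphism from each quadrant onto the open $3$-simplex.
Its sign is $\epsilon_c\,\mathrm{sgn}(uv)$, because
\[
db_1\wedge db_2\wedge db_3=\mathrm{sgn}(uv)\,dv\wedge du\wedge dz.
\]

Each quadrant lies in $U$, so it has $l$ lifts to $\widehat{C}_l$.
We compute $f$ on these lifts using the sheets $U_{-j,a^{-j}}$, for $j=0,\dots,l-1$.
On such a sheet $\lambda_U=s(q)$, and by (\ref{eq:section}) the other three entries are
\[
h^{-j}s(\chi)\,a^j=s(\chi*a^j),
\]
where $\chi$ is, in order, the region color, the under-arc color and the over-arc color of the quadrant.
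Comparing with (\ref{eq:quadrant}), we see that the signed $3$-cells coming from this sheet add up to $\iota\varphi(C(\mathcal{S}*a^j))$.
Hence the cycle given by Lemma \ref{lem:degree} is (\ref{eq:cycle}).
\end{proof}

\subsection{}
To conclude, we recover the relation with Dijkgraaf--Witten invariants (compare \cite{Kab, Nos2}).
Let $\theta:G^4\to A$ be a normalized right invariant $3$-cocycle with values in an abelian group.
The quandle $3$-cocycle which Kabaya associates with $\theta$ in \cite[\S 8]{Kab} is $\tilde\theta\circ\varphi$, where
\[
\tilde\theta(x_0,\dots,x_3)=\sum_{j=0}^{l-1}\theta(h^js(x_0),\dots,h^js(x_3)).
\]
In the proof above, we may instead take $\lambda_U=h^js(q)g^{-1}$ and compute on the sheets $U_{j,1}$.
This gives
\[
\langle\tilde\theta\circ\varphi,\ C(\mathcal{S})\rangle=\langle\theta,\ \widehat{\rho}_*[\widehat{C}_l]\rangle .
\]
So the weight of $\mathcal{S}$ in the shadow cocycle invariant is the weight of $\widehat{\rho}$ in the Dijkgraaf--Witten invariant of $\widehat{C}_l$.

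For example, let $G$ be the dihedral group of order $2p$ with $p\ge3$ odd, let $h$ be a reflection, and let $l=2$.
Then $X$ is the dihedral quandle $R_p$, and (\ref{eq:section}) holds if we put $s(g^{-1}hg)=hg$ for each rotation $g$.
The $(2,p)$-torus knot has a coloring for which $\rho$ is surjective.
Its double branched covering is a lens space, whose fundamental group is mapped isomorphically by $\widehat{\rho}$ onto the rotation subgroup $\Z/p$.
Since $\pi_2$ of a lens space vanishes, its fundamental class maps to a generator of $H_3(\Z/p;\Z)$.
Therefore $\tilde\theta\circ\varphi$ is a non-trivial cocycle of $R_p$ whenever the restriction of $\theta$ is non-zero on $H_3(\Z/p;\Z)$.

\begin{thebibliography}{CJKLS}

\bibitem[CJKLS]{CJKLS}
J. S. Carter, D. Jelsovsky, S. Kamada, L. Langford and M. Saito,
{\it Quandle cohomology and state-sum invariants of knotted curves and surfaces},
Trans. Amer. Math. Soc. 355 (2003), 3947--3989.

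\bibitem[Dol]{Dol}
A. Dold,
{\it Partitions of unity in the theory of fibrations},
Ann. of Math. 78 (1963), 223--255.

\bibitem[HN]{HN}
E. Hatakenaka and T. Nosaka,
{\it Some topological aspects of 4-fold symmetric quandle invariants of 3-manifolds},
Internat. J. Math. 23 (2012), 1250064.

\bibitem[Hat]{Hat}
A. Hatcher,
{\it Algebraic topology},
Cambridge University Press, 2002.

\bibitem[Ino]{Ino}
A. Inoue,
{\it Quandle homology and relative group homology},
arXiv:2607.00701.

\bibitem[IK]{IK}
A. Inoue and Y. Kabaya,
{\it Quandle homology and complex volume},
Geom. Dedicata 171 (2014), 265--292.

\bibitem[Kab]{Kab}
Y. Kabaya,
{\it Cyclic branched coverings of knots and quandle homology},
Pacific J. Math. 259 (2012), 315--347; arXiv:1012.3729.

\bibitem[Mil]{Mil}
J. Milnor,
{\it Construction of universal bundles, II},
Ann. of Math. 63 (1956), 430--436.

\bibitem[Nos1]{Nos1}
T. Nosaka,
{\it Quandle cocycle invariants of links using Mochizuki's 3-cocycles and Dijkgraaf--Witten invariants of 3-manifolds},
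arXiv:1103.3839.

\bibitem[Nos2]{Nos2}
T. Nosaka,
{\it On third homologies of groups and of quandles via the Dijkgraaf--Witten invariant and Inoue--Kabaya map},
arXiv:1210.6540.

\bibitem[Nos3]{Nos3}
T. Nosaka,
{\it Loop space models for quandle cohomology operations and Inoue--Kabaya map},
arXiv:2611.40204.

\bibitem[Seg]{Seg}
G. Segal,
{\it Classifying spaces and spectral sequences},
Publ. Math. Inst. Hautes \'Etudes Sci. 34 (1968), 105--112.

\bibitem[Wee]{Wee}
J. Weeks,
{\it Computation of hyperbolic structures in knot theory},
Handbook of Knot Theory, Elsevier, 2005, 461--480.

\end{thebibliography}
\end{document}
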